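\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,dsfont,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newcommand{\ind}{\mathds{1}}
\newcommand{\R}{\mathds{R}}
\newcommand{\disk}{\mathds{D}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\El}{\E^{\mathrm{c}}}
\newcommand{\Et}{\E^{(t)}}
\newcommand{\mul}{\mu^{\mathrm{c}}}
\newcommand{\ph}{\varphi}
\newcommand{\pow}[1]{^{\langle #1\rangle}}
\newcommand{\abs}[1]{\lvert #1 \rvert}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Sobolev--Bregman forms and imaginary powers]{Beurling--Deny formula for Sobolev--Bregman forms via imaginary powers}
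\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gutowski and Kwaśnicki identified the domain of the Sobolev--Bregman form $\E_p$ of an arbitrary regular Dirichlet form, for every $p \in (1, \infty)$, and proved a Beurling--Deny formula for $\E_p$. We give a short proof of their theorem in its full generality. Instead of truncating power functions, we allow their exponents to be complex. On a vertical segment of exponents the result reduces to the classical Beurling--Deny formula, and Vitali's theorem carries it over to real exponents.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A regular Dirichlet form $\E$ measures how fast its Markovian semigroup $T_t$ dissipates the $L^2$ norm. For the $L^p$ norm, $p \in (1, \infty)$, this role is played by the \emph{Sobolev--Bregman form} $\E_p$. Such forms appear in the works~\cite{cks,lps,ls,s,v} on functional inequalities, heat kernels and perturbations, and they owe their name to~\cite{bgpr}. Among their recent applications are Hardy inequalities~\cite{bds,bjlp} and Littlewood--Paley estimates~\cite{g2}; see also~\cite{kr} for related identities for harmonic functions.

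The Beurling--Deny formula splits $\E$ into a strongly local part, a jump part and a killing part. The corresponding expression for $\E_p$ was obtained for the fractional Laplace operator in~\cite{bjlp}, for a class of Lévy operators in~\cite{bgp}, and for pure-jump forms evaluated at continuous functions in~\cite{g}. The general case, stated below as Theorem~\ref{thm:main}, is due to Gutowski and Kwaśnicki~\cite{gk}.

To our knowledge, the proof in~\cite{gk} is the only one that covers all regular Dirichlet forms. It replaces two power functions by Lipschitz truncations. The resulting error is bounded in Lemma~2.2 there, by means of a third auxiliary function and an analysis of seven regions in the plane, and this bound is then used to interchange two limits.

The purpose of this note is to give a proof with no truncation and no error term. The only pointwise estimate that we need, Lemma~\ref{lem:main}, is read off from the Taylor series of the hyperbolic cosine. We first fix the notation, which follows~\cite{gk}, and state the theorem.

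\medskip

Throughout the paper, $m$ is a Radon measure with full support on a locally compact, separable metric space $E$, and $\E$ is a regular symmetric Dirichlet form on the real space $L^2(E) = L^2(E, m)$, with domain $\D(\E)$ and semigroup $T_t$. We abbreviate $\E(v, v)$ to $\E(v)$, and likewise for other bilinear forms. The classical \emph{Beurling--Deny formula} states that for $v \in \D(\E)$,
\begin{align}
\label{eq:form}
 \E(v) & = \El(v) + \frac{1}{2} \iint\limits_{(E \times E) \setminus \Delta} (\tilde{v}(y) - \tilde{v}(x))^2 J(dx, dy) + \int_E (\tilde{v}(x))^2 k(dx) .
\end{align}
Here $\El$ is the strongly local part of $\E$, $J$ is the jumping measure, $k$ is the killing measure, $\Delta$ is the diagonal, and $\tilde{v}$ is any quasi-continuous modification of $v$. The form $\E$ is called \emph{maximally defined} if $\D(\E)$ contains each $v \in L^2(E)$ that has a quasi-continuous modification for which the two integrals in~\eqref{eq:form} converge.

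For real $s \ne 0$ and complex $\alpha$ we write $s\pow{\alpha} = e^{\alpha \log \abs{s}} \sign s$, and we let $0\pow{\alpha} = 0$. The Sobolev--Bregman form is
\begin{align}
\label{eq:pform:heat}
 \E_p(u) & = \lim_{t \to 0^+} \frac{1}{t} \int_E (u(x) - T_t u(x)) u\pow{p - 1}(x) m(dx) ,
\end{align}
and $\D(\E_p)$ is the set of $u \in L^p(E)$ such that this limit exists and is finite. In particular, $\E_2 = \E$.

\begin{theorem}[Gutowski and Kwaśnicki, Theorem~1.1 in~\cite{gk}]
\label{thm:main}
For every regular Dirichlet form $\E$ and every $p \in (1, \infty)$,
\begin{align}
\label{eq:domain}
 \D(\E_p) & = \{u \in L^p(E) : u\pow{p/2} \in \D(\E)\} .
\end{align}
If $u \in \D(\E_p)$, then
\begin{align}
\label{eq:comparability}
 \frac{4 (p - 1)}{p^2} \, \E(u\pow{p/2}) \le \E_p(u) & \le 2 \E(u\pow{p/2}) ,
\end{align}
and, with $\tilde{u}$ a quasi-continuous modification of $u$,
\begin{align}
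\notag
 \E_p(u) & = \frac{4 (p - 1)}{p^2} \, \El(u\pow{p/2}) \\
\label{eq:pform}
 & \qquad + \frac{1}{2} \iint\limits_{(E \times E) \setminus \Delta} (\tilde{u}(y) - \tilde{u}(x)) (\tilde{u}\pow{p - 1}(y) - \tilde{u}\pow{p - 1}(x)) J(dx, dy) \\
\notag
 & \qquad\qquad + \int_E \abs{\tilde{u}(x)}^p k(dx) .
\end{align}
For $u \in L^p(E)$ to belong to $\D(\E_p)$, it is necessary that $u$ has a quasi-continuous modification for which the two integrals in~\eqref{eq:pform} converge. When $\E$ is maximally defined, this condition is also sufficient.
\end{theorem}

The hard part is to show that the limit~\eqref{eq:pform:heat} exists, and to evaluate it, knowing only that $v = u\pow{p/2}$ is in $\D(\E)$. Formally, this limit is
\begin{align*}
 \E(v\pow{1 + z}, v\pow{1 - z}) , \qquad \text{where } z = \tfrac{2}{p} - 1 \in (-1, 1) .
\end{align*}
For real $z \ne 0$ the maps $s \mapsto s\pow{1 \pm z}$ are not Lipschitz, and $v\pow{1 \pm z}$ may fall outside $\D(\E)$. For \emph{imaginary} $z$, however, both maps are Lipschitz, and the $L^2$ theory applies directly. Since the expressions under the limit are holomorphic and uniformly bounded in the unit disk, convergence for imaginary $z$ forces convergence for real $z$.

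The device of embedding $v$ in the holomorphic family $v \abs{v}^z$ is borrowed from Thorin's proof of the Riesz--Thorin theorem~\cite{t}; it is also familiar from nonlinear commutator estimates, see~\cite{is}. The dependence of expressions of the above type on a real exponent was studied in Section~2 of~\cite{mos}. The two easy parts of our proof, parts~I and~II, follow~\cite{gk}. Our contribution is part~III, together with the complex form of a known inequality, on which it rests. No result of~\cite{gk} is used, and all the standard facts about Dirichlet forms that we quote are also needed there.

The paper is organised as follows. Section~\ref{sec:est} contains the elementary estimate, and Section~\ref{sec:pre} lists the textbook results that we use. We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof}, and we illustrate the argument in Section~\ref{sec:example}.

\section{Elementary estimate}
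\label{sec:est}

Let $\disk$ be the open unit disk in the complex plane. For $z \in \disk$ and $a, b \in \R$, put
\begin{align*}
 \Phi_z(a, b) & = (b\pow{1 + z} - a\pow{1 + z}) (b\pow{1 - z} - a\pow{1 - z}) .
\end{align*}
For fixed $a$ and $b$, this is a holomorphic function of $z$.

\begin{lemma}
\label{lem:main}
For all $z \in \disk$ and $a, b \in \R$,
\begin{align}
\label{eq:main}
 \abs{\Phi_z(a, b) - (b - a)^2} & \le \abs{z}^2 (b - a)^2 .
\end{align}
\end{lemma}

\begin{proof}
If $a b = 0$, the left-hand side is zero. Otherwise, let $\lambda = \log \abs{b / a}$. Multiplying out, we get
\begin{align*}
 \Phi_z(a, b) - (b - a)^2 & = -2 a b (\cosh(\lambda z) - 1) = -2 a b \sum_{n = 1}^\infty \frac{\lambda^{2 n} z^{2 n}}{(2 n)!} .
\end{align*}
Since $\abs{z}^{2 n} \le \abs{z}^2$, the modulus of this expression does not exceed
\[
 2 \abs{z}^2 \abs{a b} (\cosh \lambda - 1) = \abs{z}^2 (\abs{b} - \abs{a})^2 \le \abs{z}^2 (b - a)^2 . \qedhere
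\]
\end{proof}

For real $z$, the lemma contains the inequality of Stroock and Varopoulos~\cite{s,v}, in the two-sided form for signed arguments found in~\cite{lps,ls}.

\section{Dirichlet forms and Vitali's theorem}
\label{sec:pre}

Every $v \in \D(\E)$ has a quasi-continuous modification, and~\eqref{eq:form} holds with all three terms nonnegative and finite (Theorem~2.1.3, Lemma~4.5.4 and Theorem~4.5.2 in~\cite{fot}; our $J$ is twice the measure used there). As in~\cite{gk}, quasi-continuity is understood in the restricted sense of Section~2.1 in~\cite{fot}. It is clear from the definition that if $v$ is quasi-continuous, then so is $\ph(v)$ for every continuous $\ph : \R \to \R$ with $\ph(0) = 0$.

If $v \in \D(\E)$ and $\ph : \R \to \R$ is a Lipschitz function with $\ph(0) = 0$, then $\ph(v) \in \D(\E)$ by the Markov property of $\E$, and the \emph{chain rule} of LeJan and Bouleau--Hirsch asserts that
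\begin{align}
\label{eq:chain}
 \El(\ph(v)) & = \frac{1}{2} \int_E (\ph'(\tilde{v}(x)))^2 \mul_v(dx) .
\end{align}
Here $\mul_v$ is the local energy measure of $v$, with total mass $2 \El(v)$, and $\ph'$ is any Borel function that agrees with the derivative of $\ph$ wherever the latter exists. See Theorem~3.2.2 and the accompanying footnote in~\cite{fot}, and Chapter~I of~\cite{bh}.

The operator $T_t$ acts on each $L^q(E)$ through a sub-probability kernel $T_t(x, dy)$, and the measure $T_t(dx, dy) = T_t(x, dy) m(dx)$ is symmetric (Section~1.4 and Theorem~7.2.1 in~\cite{fot}). For $q \in (1, \infty)$, $f \in L^q(E)$ and $g \in L^{q / (q - 1)}(E)$, denote
\begin{align*}
 \Et(f, g) & = \frac{1}{t} \int_E (f(x) - T_t f(x)) g(x) m(dx) .
\end{align*}
Then
\begin{align}
\label{eq:approx}
 \begin{aligned}
 \Et(f, g) & = \frac{1}{2 t} \iint\limits_{E \times E} (f(y) - f(x)) (g(y) - g(x)) T_t(dx, dy) \\
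 & \qquad + \frac{1}{t} \int_E f(x) g(x) (1 - T_t \ind(x)) m(dx) .
 \end{aligned}
\end{align}
To see this, expand the product in the double integral. Both marginals of $T_t(dx, dy)$ are equal to $T_t \ind(x) m(dx) \le m(dx)$, so the four terms are integrable by Hölder's inequality. By symmetry, their integrals add up to $2 \int_E (f \, T_t \ind - T_t f) g \, dm$.

For every $v \in L^2(E)$, the quantity $\Et(v)$ is nonnegative and nonincreasing in $t$, and
\begin{align}
\label{eq:spectral}
 \lim_{t \to 0^+} \Et(v) & = \begin{cases} \E(v) & \text{if $v \in \D(\E)$,} \\ \infty & \text{otherwise} \end{cases}
\end{align}
(Lemma~1.3.4 in~\cite{fot}).

Finally, we need \emph{Vitali's theorem} (Section~2.4 in~\cite{schiff}): if a uniformly bounded sequence of holomorphic functions on $\disk$ converges at each point of a set that has an accumulation point in $\disk$, then it converges locally uniformly on $\disk$ to a holomorphic function.

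\section{Proof of the main result}
\label{sec:proof}

We fix $u \in L^p(E)$, and we let $v = u\pow{p/2}$ and $\beta = \frac{2}{p} - 1$. Thus, $v \in L^2(E)$, $\beta \in (-1, 1)$, and
\begin{align}
\label{eq:dictionary}
 v\pow{1 + \beta} & = u , & v\pow{1 - \beta} & = u\pow{p - 1} , & v^2 & = \abs{u}^p , & 1 - \beta^2 & = \frac{4 (p - 1)}{p^2} .
\end{align}
The proof has three parts.

\begin{proof}[Proof of Theorem~\ref{thm:main}, part I]
We check that the last two assertions of the theorem follow from~\eqref{eq:domain}. The map $s \mapsto s\pow{p/2}$ is a homeomorphism of $\R$ that fixes $0$, so $\tilde{u}$ is a quasi-continuous modification of $u$ exactly when $\tilde{v} = \tilde{u}\pow{p/2}$ is a quasi-continuous modification of $v$. By~\eqref{eq:dictionary}, the integrands in~\eqref{eq:pform} are $\Phi_\beta(\tilde{v}(x), \tilde{v}(y))$ and $(\tilde{v}(x))^2$. By Lemma~\ref{lem:main}, they lie between $1 - \beta^2$ and $1 + \beta^2$ times the corresponding integrands in~\eqref{eq:form}.

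The condition in the theorem therefore says that $v$ has a quasi-continuous modification for which the integrals in~\eqref{eq:form} converge. This is necessary for $v \in \D(\E)$, and, by definition, it is sufficient if $\E$ is maximally defined.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part II]
Next, we show that $u \in \D(\E_p)$ implies $v \in \D(\E)$ and~\eqref{eq:comparability}. For $t > 0$ and $z \in \disk$, define
\begin{align*}
 F_t(z) & = \frac{1}{2 t} \iint\limits_{E \times E} \Phi_z(v(x), v(y)) T_t(dx, dy) + \frac{1}{t} \int_E (v(x))^2 (1 - T_t \ind(x)) m(dx) .
\end{align*}
The integrals converge absolutely, because $v \in L^2(E)$ and $\abs{\Phi_z(a, b)} \le 2 (b - a)^2$ by Lemma~\ref{lem:main}. From~\eqref{eq:approx} and~\eqref{eq:dictionary} we obtain
\begin{align}
\label{eq:values}
 F_t(0) & = \Et(v) , & F_t(\beta) & = \Et(u, u\pow{p - 1}) ,
\end{align}
so that $F_t(\beta)$ is the expression under the limit in~\eqref{eq:pform:heat}. The second term of $F_t(z)$ is nonnegative and does not depend on $z$. Hence, integration of~\eqref{eq:main} gives
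\begin{align}
\label{eq:bound}
 \abs{F_t(z) - \Et(v)} & \le \abs{z}^2 \Et(v) \qquad \text{for } z \in \disk ,
\end{align}
and in particular
\begin{align*}
 (1 - \beta^2) \Et(v) & \le F_t(\beta) \le (1 + \beta^2) \Et(v) .
\end{align*}
If $u \in \D(\E_p)$, then the middle term has a finite limit $\E_p(u)$ as $t \to 0^+$. By~\eqref{eq:spectral}, it follows that $v \in \D(\E)$ and that~\eqref{eq:comparability} holds, even with $1 + \beta^2$ in place of $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part III]
It remains to show that $v \in \D(\E)$ implies $u \in \D(\E_p)$ and~\eqref{eq:pform}. Suppose that $v \in \D(\E)$. As noted in part~I, $u$ then has a quasi-continuous modification. We replace $u$ by any such modification, so that $v$ is quasi-continuous too; this does not affect $F_t$. For $z \in \disk$, define
\begin{align*}
 F(z) & = (1 - z^2) \El(v) + \frac{1}{2} \iint\limits_{(E \times E) \setminus \Delta} \Phi_z(v(x), v(y)) J(dx, dy) + \int_E (v(x))^2 k(dx) .
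\end{align*}
By~\eqref{eq:dictionary}, $F(\beta)$ is the right-hand side of~\eqref{eq:pform}. In view of~\eqref{eq:values}, we have to prove that $F(\beta)$ is finite and that $F_t(\beta) \to F(\beta)$ as $t \to 0^+$.

\emph{Step 1.} The integrand $\Phi_z(v(x), v(y))$ is holomorphic in $z \in \disk$, and its modulus is at most $2 (v(y) - v(x))^2$. This majorant is integrable with respect to both $T_t(dx, dy)$ and $J(dx, dy)$. Thus, $F_t$ and $F$ are finite and holomorphic on $\disk$. Moreover, \eqref{eq:bound} and the monotonicity of $\Et(v)$ yield
\begin{align*}
 \abs{F_t(z)} & \le 2 \Et(v) \le 2 \E(v) \qquad \text{for } t > 0 , \, z \in \disk .
\end{align*}

\emph{Step 2.} We claim that $F_t(i \theta) \to F(i \theta)$ for every $\theta \in (-1, 1)$. The function $\gamma(s) = s\pow{1 + i \theta}$ is continuous on $\R$, with $\abs{\gamma(s)} = \abs{s}$, and for $s \ne 0$ we have
\begin{align}
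\label{eq:spiral}
 \gamma'(s) & = (1 + i \theta) \abs{s}^{i \theta} , & \abs{\gamma'(s)}^2 & = 1 + \theta^2 .
\end{align}
Hence $\gamma$ is Lipschitz, and $f = \re \gamma(v)$ and $g = \im \gamma(v)$ are quasi-continuous elements of $\D(\E)$. We have
\begin{align*}
 (f(x))^2 + (g(x))^2 & = (v(x))^2 , \\
 (f(y) - f(x))^2 + (g(y) - g(x))^2 & = \Phi_{i \theta}(v(x), v(y)) , \\
 \El(f) + \El(g) & = (1 + \theta^2) \El(v) .
\end{align*}
The first two identities hold because $v\pow{1 \pm i \theta} = f \pm i g$. The third one follows from~\eqref{eq:spiral} and the chain rule~\eqref{eq:chain} for $\re \gamma$ and $\im \gamma$, in which we may set $\gamma'(0) = 1 + i \theta$. Substituting these identities into~\eqref{eq:approx} and~\eqref{eq:form}, we find that
\begin{align*}
 F_t(i \theta) & = \Et(f) + \Et(g) , & F(i \theta) & = \E(f) + \E(g) ,
\end{align*}
and the claim follows from~\eqref{eq:spectral}.

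\emph{Step 3.} Let $t_n \to 0^+$. By the previous two steps and Vitali's theorem, $F_{t_n}$ converges on $\disk$ to a holomorphic function. This function agrees with $F$ on the imaginary diameter of $\disk$, and so, by the identity theorem, everywhere in $\disk$. In particular, $F_{t_n}(\beta) \to F(\beta)$. Since the sequence $t_n$ was arbitrary, $u \in \D(\E_p)$ and $\E_p(u) = F(\beta)$. This proves~\eqref{eq:pform} and, together with part~II, also~\eqref{eq:domain}.
\end{proof}

\section{Example: the real line}
\label{sec:example}

The difference between real and imaginary exponents is already visible for $E = \R$ and $\E(v) = \int_\R (v'(x))^2 dx$, with $\D(\E) = W^{1,2}(\R)$. Take a smooth, compactly supported $v$ such that $v(x) = x$ near $0$. Then $u = v\pow{2/p}$ belongs to $\D(\E_p)$ for every $p \in (1, \infty)$. On the set where $v \ne 0$ we have
\begin{align*}
 (v\pow{1 \pm z})' & = (1 \pm z) \abs{v}^{\pm z} v' .
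\end{align*}
If $\abs{\re z} \ge \frac{1}{2}$, one of these two derivatives is not square integrable near $0$. Consequently, for $p \le \frac{4}{3}$ and for $p \ge 4$, either $u\pow{p - 1}$ or $u$ lies outside $\D(\E)$, and $\E(u, u\pow{p - 1})$ is undefined. For imaginary $z$, on the other hand, the factors $\abs{v}^{\pm z}$ have modulus one, and the $L^2$ theory gives $F_t(z) \to (1 - z^2) \E(v)$. Vitali's theorem extends this to all $z \in \disk$, and at $z = \beta$ we obtain $\E_p(u) = 4 p^{-2} (p - 1) \E(v)$.

\end{document}
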